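\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The Second Main Theorem via the Schwarz lemma]{The Second Main Theorem on complete K\"ahler manifolds via the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong extended the Second Main Theorem of Carlson and Griffiths to meromorphic mappings on complete K\"ahler manifolds. We give a short proof by the maximum principle, which also improves the error term. It needs no logarithmic derivative lemma, no calculus lemma, and no pointwise estimate of Green functions or harmonic measures.
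\end{abstract}
\maketitle

\section{Introduction}

Nevanlinna's Second Main Theorem is a quantitative form of Picard's theorem. Carlson--Griffiths \cite{CG} and Griffiths--King \cite{GK} extended it to mappings of maximal rank into projective manifolds. In another direction, Carne \cite{Carne} recast it in terms of Brownian motion, and Atsuji \cite{At1,At2} carried it over to meromorphic functions on complete K\"ahler manifolds. Dong \cite{Dong} brought the two directions together. We begin by recalling his theorem.

Throughout, $M$ is a connected non-compact complete K\"ahler manifold of dimension $m$, and $B(r)$ is the geodesic ball of radius $r$ about a fixed point $o$. The target $V$ is a projective manifold of dimension $1\le n\le m$ with a Hermitian form $\omega$. We are given a holomorphic line bundle $L\to V$, a divisor $D\in|L|$ with simple normal crossings, and a meromorphic mapping $f:M\to V$ which is differentiably non-degenerate, that is, of rank $n$ somewhere. Nevanlinna's functions are defined in Section 3. Let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of the Ricci form $\mathscr R_M$, and put
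$$\kappa(r)=\frac1{2m-1}\min_{\overline{B(r)}}\lambda_1 .$$

\begin{tha}[{\cite[Theorems 1.2 and 1.3]{Dong}}]
Let $\delta>0$. The following hold for $r>1$ outside a set $E_\delta$ of finite Lebesgue measure.

{\rm(i)} With a function $C(o,r,\delta)>0$ independent of $f$,
$$T_f(r,L)+T_f(r,K_V)+T(r,\mathscr R_M)\le\overline N_f(r,D)+O\big(\log T_f(r,\omega)+\log C(o,r,\delta)\big).$$

{\rm(ii)} If $M$ has non-positive sectional curvature, then
$$T_f(r,L)+T_f(r,K_V)\le\overline N_f(r,D)+O\big(\log T_f(r,\omega)-\kappa(r)r^2+\delta\log r\big).$$
\end{tha}

In (ii), as in \cite[Section 5.3]{Dong}, Nevanlinna's functions are formed on the universal covering; see Remark \ref{rem}.

The proofs of Theorem A known to us bound an integral over $\partial B(r)$ by an integral over $B(r)$. This step, the calculus lemma, rests on a lower bound for the Green function \cite{At2} and an upper bound for the harmonic measure \cite{DGM}. In \cite{Dong}, and in the later proof without Brownian motion \cite{Dong2}, it is used to obtain a logarithmic derivative lemma, which is then applied to a system of rational coordinates on $V$. The singular volume form of \cite{CG} can replace the logarithmic derivative lemma, but it still leaves the calculus lemma to be proved. For non-negative Ricci curvature, \cite{Dong3,Dong4} avoid the Green function estimates on geodesic balls by passing to other domains.

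Our purpose is to prove Theorem A without this step. Set
$$\sigma_n=\lambda_1+\dots+\lambda_n,\qquad k(r)=(2m-1)\max\{-\kappa(r),0\}.$$
We prove the following stronger statement, with no assumption on the curvature, the topology or the geodesic spheres of $M$.

\begin{theorem}\label{main}
For $r>1$ outside a set of Lebesgue measure less than $2$,
\begin{multline*}
T_f(r,L)+T_f(r,K_V)+T(r,\sigma_n)\\
\le\overline N_f(r,D)+3n\log\big(1+T_f(r,\omega)+k(r)\big)+O(1).
\end{multline*}
\end{theorem}

Theorem A follows in a few lines (Section 5.3). Comparing $\sigma_n$ with $\lambda_1+\dots+\lambda_m$ and with $0$, we also obtain:

\begin{cor}\label{cor}
If $m=n$, or if $\mathscr R_M\le0$, then Theorem \ref{main} holds with $T(r,\mathscr R_M)$ in place of $T(r,\sigma_n)$. If $\mathscr R_M\ge0$, it holds with $T(r,\sigma_n)$ and $k(r)$ deleted.
\end{cor}

In particular, the error term $r\sqrt{-\kappa(r)}+\delta\log r$ of \cite{Dong2} is reduced to $\log(1-\kappa(r))+O(1)$.

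The idea is as follows. The logarithm $u$ of a weighted Jacobian of $f$ satisfies, roughly,
$$\Delta_M u\ge e^{u}+\nu-\mu$$
with positive measures $\nu$ and $\mu$, and the theorem compares their Green potentials at $o$. Subtract from $u$ the Green potential of $\mu$ on a slightly larger ball $B(r+h)$. As this potential is non-negative, the difference $v$ satisfies $\Delta_M v\ge e^v+\nu$. The Schwarz lemma now gives $v\le O(\log(1/h))$ at \emph{every} point of $B(r)$. An upper bound for a subharmonic function bounds the potential of its Laplacian, and this is the required inequality. It remains only to choose $h$.

The ingredients are classical. The Schwarz lemma is that of Ahlfors \cite{Ah1} and Yau \cite{Yau}, in the form going back to Keller and Osserman \cite{Ke,Os}. The weight on $V$, with an exponent of size $1/T_f(r,\omega)$, is the variant of the Carlson--Griffiths volume form due to Ahlfors \cite{Ah2} and Wong \cite{Wong}. Comparing two nearby radii through Borel's lemma goes back to Nevanlinna; see \cite{Hay}. What we have not seen before is the subtraction of a Green potential to make the Schwarz lemma applicable. We prove both the Schwarz lemma and Borel's lemma, and quote only the textbook facts of Section 2. The logarithmic derivative lemma of \cite{Dong} and its results on singular divisors are not treated here.

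\section{Preliminaries}

\subsection{Plurisubharmonic functions}

We use the normalizations of \cite{Dong}:
$$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial,\qquad \alpha=\frac{\sqrt{-1}}{2\pi}\sum g_{i\bar j}\,dz_i\wedge d\bar z_j,\qquad dV=\frac{\pi^m}{m!}\alpha^m,$$
and we write $\square=\frac14\Delta_M=\sum g^{i\bar j}\partial_i\partial_{\bar j}$. The trace of a $(1,1)$-form $\eta$ is $\Lambda\eta=m\,\eta\wedge\alpha^{m-1}/\alpha^m$, so that $\Lambda dd^c=\square$. Functions are identified with measures by means of $dV$. For a positive current, $\Lambda\eta$ is thus the measure $\frac{\pi^m}{(m-1)!}\eta\wedge\alpha^{m-1}$.

We need the Poincar\'e--Lelong formula $dd^c\log|t|^2=[\operatorname{div}t]$ for a holomorphic function $t\not\equiv0$, and the following extension theorem.

\begin{lemma}[\cite{GR}]\label{ext}
A plurisubharmonic function on the complement of a proper analytic subset $A$ of a connected complex manifold extends plurisubharmonically across $A$ if it is locally bounded above near $A$, or if $\operatorname{codim}A\ge2$.
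\end{lemma}

\subsection{Green potentials}

Let $g_r(x,y)$ be the Dirichlet Green function of $\Delta_M/2$ on $B(r)$, that is, the increasing limit of the Green functions of smooth subdomains. It increases with $r$. For a finite measure $\nu$ on $B(r)$ put
$$G_r\nu(x)=2\int_{B(r)}g_r(x,y)\,d\nu(y),\qquad\text{so that}\qquad\square G_r\nu=-\nu .$$
A non-negative superharmonic function is the Green potential of its Riesz measure plus a non-negative harmonic function. This theorem of F.~Riesz (see \cite{He}) requires no boundary regularity, and it gives:

\begin{lemma}\label{riesz}
Let $v\not\equiv-\infty$ be subharmonic on $B(r)$. If $v\le A$ for a constant $A$, and $\square v\ge\nu\ge0$, then $G_r\nu\le A-v$.
\end{lemma}

\subsection{Curvatures}

The $\lambda_j$ are the eigenvalues of $\mathscr R_M=-dd^c\log\det(g_{i\bar j})$ with respect to $\alpha$. The Riemannian Ricci tensor has eigenvalues $2\lambda_j$, and $s_M=\Lambda\mathscr R_M=\sum\lambda_j$.

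For a holomorphic $n$-form $\eta$, Bochner's formula (see \cite{KW}) reads $\square|\eta|^2=|\nabla\eta|^2+\langle\mathrm{Ric}\,\eta,\eta\rangle$, where $\mathrm{Ric}$ acts on $n$-forms with eigenvalues $\lambda_{i_1}+\dots+\lambda_{i_n}$, $i_1<\dots<i_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{bochner}
\square\log|\eta|^2\ge\sigma_n\qquad\text{where }\eta\ne0 .
\end{equation}

We also use the comparison theorems for $\rho=d(y,\cdot)$; see \cite{SY}. If $x\ne y$ is not a cut point of $y$, and $\lambda_1\ge-k$ with $k\ge0$ along the minimal geodesic from $y$ to $x$, then
\begin{equation}\label{lap}
\Delta_M\rho(x)\le(2m-1)\big(\rho(x)^{-1}+\sqrt{2k}\big).
\end{equation}
If $M$ is simply connected with non-positive sectional curvature, then $\rho^2$ is smooth and $\square\rho^2\ge m$.

\section{First Main Theorem}

\subsection{Nevanlinna's functions}

Let $I$ be the indeterminacy set of $f$; it has codimension at least $2$. Let $D_f$ be the reduced divisor on $M$ with the same support as $f^*D$, and put $Z=I\cup D_f$. For a smooth real $(1,1)$-form $\eta$ on $V$ and a continuous function $\phi$ on $M$, define
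$$T_f(r,\eta)=\tfrac12G_r(\Lambda f^*\eta)(o),\qquad \overline N_f(r,D)=\tfrac12G_r(\Lambda[D_f])(o),$$
$$T(r,\phi)=\tfrac12G_r\phi(o),\qquad T(r,\mathscr R_M)=T(r,s_M).$$
Fix any Hermitian metrics on $L$ and $K_V$, with Chern forms $c_1(L)$ and $c_1(K_V)$. These forms define $T_f(r,L)$ and $T_f(r,K_V)$. All of this agrees with \cite{Dong}. We write
$$\gamma=c_1(L)+c_1(K_V).$$

Changing $\omega$ multiplies $T_f(r,\omega)$ by a factor bounded above and below, which does not affect Theorem \ref{main}. So we take $\omega$ to be the Fubini--Study form of an embedding $V\subset\mathbb P^N$. On a small coordinate ball $U\subset M$, choose a reduced representation $F:U\to\mathbb C^{N+1}$ of $f$ and a reduced equation $t$ of $D_f$, and put $\varphi=\log\|F\|^2$. Then
\begin{equation}\label{local}
dd^c\varphi=f^*\omega,\qquad dd^c\log|t|^2=[D_f],\qquad Z\cap U=\{\varphi+\log|t|^2=-\infty\}.
\end{equation}
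Hence $G_r(\Lambda f^*\omega)+\varphi$ and $G_r(\Lambda[D_f])+\log|t|^2$ are harmonic on $U\cap B(r)$. In particular, $T_f(r,\omega)$ and $\overline N_f(r,D)$ are both finite exactly when $o\notin Z$, which is assumed as usual.

\subsection{Nevanlinna inequality}

Let $\ell=\log\|s_D\|^2$, where $s_D$ is a section of $L$ defining $D$, scaled so that $\ell\le0$. Off $D$ we have $dd^c\ell=-c_1(L)$. The metric on $K_V$ corresponds to a volume form $\Omega=H\bigwedge_j\frac{\sqrt{-1}}{2\pi}dw_j\wedge d\bar w_j$ with $dd^c\log H=c_1(K_V)$. Define the Jacobian $J\not\equiv0$ by $f^*\Omega\wedge\alpha^{m-n}=J\alpha^m$. Locally off $I$,
\begin{equation}\label{jac}
J=\mathrm{const}\cdot(H\circ f)\,|\eta|^2,\qquad\eta=f^*(dw_1\wedge\dots\wedge dw_n).
\end{equation}
On $U$, let $J_0$ be given by the same formula with the Euclidean norm of $\eta$. Then $\log J=\log J_0+O(1)$ locally on $U$.

\begin{lemma}\label{psh}
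If $c_1(L)\le b\omega$ and $\gamma\ge-b\omega$, then
$$u_1=\ell\circ f-\log|t|^2+b\varphi,\qquad u_2=\log J_0-\ell\circ f+\log|t|^2+b\varphi$$
extend to plurisubharmonic functions on $U$.
\end{lemma}

\begin{proof}
Off $Z$ we have $dd^cu_1=f^*(b\omega-c_1(L))\ge0$ and $dd^cu_2\ge f^*(\gamma+b\omega)\ge0$. Since $I\cup\operatorname{Sing}D_f$ has codimension at least $2$, by Lemma \ref{ext} it suffices to bound $u_1$ and $u_2$ from above near a smooth point $x\notin I$ of $D_f$.

Take coordinates centered at $f(x)$ with $D=\{w_1\cdots w_p=0\}$. For $j\le p$, the function $w_j\circ f$ is a unit times $t^{e_j}$ with $e_j\ge1$. Thus $e^{\ell\circ f}=O(|t|^2)$, which bounds $u_1$. Also, $f^*(dw_j/w_j)-e_j\,dt/t$ is holomorphic. As $dt\wedge dt=0$, the form $t\eta/(w_1\cdots w_p)\circ f$ is holomorphic, which bounds $u_2$.
\end{proof}

The next inequality is the only part of the First Main Theorem that we need.

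\begin{cor}\label{fmt}
For such $b>0$, we have $\overline N_f(r,D)\le b\,T_f(r,\omega)+O(1)$.
\end{cor}

\begin{proof}
The function $\ell\circ f-b\,G_r(\Lambda f^*\omega)$ is non-positive, and locally it differs from $u_1+\log|t|^2$ by a harmonic function. Apply Lemma \ref{riesz} with $\nu=\Lambda[D_f]$ and evaluate at $o$.
\end{proof}

\section{Schwarz Lemma and Borel Lemma}

The first lemma is the standard cut-off argument of \cite{CY,Yau}, with Calabi's treatment of cut points \cite{Cal}.

\begin{lemma}[Schwarz Lemma]\label{schwarz}
Let $\overline B$ be the closed ball of radius $h$ about $x_0\in M$, and suppose that $\lambda_1\ge-k$ on $\overline B$, where $k\ge0$. Let $v:\overline B\to[-\infty,\infty)$ be continuous. Suppose that $v$ is smooth and satisfies $\square v\ge e^v-k$ at the interior points where it is finite. Then
$$e^{v(x_0)}\le C\,(k+h^{-2}),$$
where $C$ depends only on $m$.
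\end{lemma}

\begin{proof}
We may assume $v(x_0)>-\infty$. Put $\rho=d(x_0,\cdot)$. The function $(h^2-\rho^2)^2e^v$ has a positive maximum at an interior point $x$. If $x=x_0$, let $\tau=\rho^2$. Otherwise let $\tau=(\rho(x)/2+d(y,\cdot))^2$, where $y$ is the midpoint of a minimal geodesic from $x_0$ to $x$. In both cases $\tau$ is smooth near $x$, and $\tau\ge\rho^2$ with equality at $x$. At $x$ we have $|\nabla\tau|\le2h$ and, by \eqref{lap}, $\Delta_M\tau\le C(1+h\sqrt k)$.

With $\chi=h^2-\tau$, the function $v+2\log\chi$ has a local maximum at $x$. Hence, at $x$,
$$4(e^v-k)\le\Delta_Mv\le\frac{2\Delta_M\tau}{\chi}+\frac{2|\nabla\tau|^2}{\chi^2}.$$
Multiplying by $\chi^2$ and using $0<\chi\le h^2$, we get
$$h^4e^{v(x_0)}\le\chi(x)^2e^{v(x)}\le kh^4+Ch^2(1+h\sqrt k)\le C'(kh^4+h^2).\qedhere$$
\end{proof}

\begin{lemma}[Borel Lemma]\label{borel}
If $S:(1,\infty)\to[1,\infty)$ is non-decreasing, then $S\big(r+S(r)^{-2}\big)\le S(r)+1$ outside a set of measure less than $2$.
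\end{lemma}

\begin{proof}
Let $j\ge1$ be an integer. If the inequality fails at $r$ and $j\le S(r)<j+1$, then $S(r+j^{-2})>j+1$. So all such $r$ lie in one interval of length $j^{-2}$. Finally, $\sum j^{-2}<2$.
\end{proof}

\section{Second Main Theorem}

\subsection{A differential inequality}

Let $D_1,\dots,D_q$ be the components of $D$. Put $\ell_j=\log\|s_{D_j}\|^2$ for any Hermitian metrics on their line bundles. Since $\ell-\sum\ell_j$ is bounded, we can scale the sections so that $\ell\le\ell_j\le0$. For $0<\epsilon\le1/n$ define
$$\psi=n\epsilon\ell+\sum_{j=1}^qe^{\epsilon\ell_j},\qquad u=\log J+(\psi-\ell)\circ f .$$
Then $u\ge\log J$, and $u$ is smooth off the closed null set $Y=Z\cup\{J=0\}$.

\begin{lemma}\label{diff}
There are $b,c>0$, independent of $\epsilon$, such that off $Y$
$$\square u\ge c\,\epsilon^2e^{u/n}+\sigma_n+\Lambda f^*(\gamma-\epsilon b\omega).$$
\end{lemma}

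\begin{proof}
Below, $c$ denotes various positive constants. On $V\setminus D$ consider the positive form $\beta=\omega+\sum d\ell_j\wedge d^c\ell_j$. We have
$$dd^ce^{\epsilon\ell_j}=e^{\epsilon\ell_j}\big(\epsilon\,dd^c\ell_j+\epsilon^2d\ell_j\wedge d^c\ell_j\big),$$
and $dd^c\ell$, $dd^c\ell_j$ extend smoothly to $V$. Hence $dd^c\psi\ge\epsilon^2e^{\epsilon\ell}\beta-\epsilon b\omega$ for large $b$. Together with \eqref{bochner} and \eqref{jac}, this gives
$$\square u\ge\epsilon^2e^{\epsilon\ell\circ f}\Lambda f^*\beta+\sigma_n+\Lambda f^*(\gamma-\epsilon b\omega).$$

Near any point of $V$, choose coordinates and labels so that the components through that point are $D_j=\{w_j=0\}$, $j\le p$. Since $\partial\ell_j-dw_j/w_j$ is smooth,
$$\beta\ge c\sqrt{-1}\Big(\sum_{j\le p}\frac{dw_j\wedge d\bar w_j}{|w_j|^2}+\sum_{j>p}dw_j\wedge d\bar w_j\Big).$$
By compactness, $\beta^n\ge c\,e^{-\ell}\Omega$ on $V\setminus D$. The form $f^*\beta$ is semipositive of rank at most $n$, so the product of its $n$ largest eigenvalues is at least $c\,Je^{-\ell\circ f}$. Therefore
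$$e^{\epsilon\ell\circ f}\Lambda f^*\beta\ge c\big(Je^{(n\epsilon-1)\ell\circ f}\big)^{1/n}\ge c\,e^{-q/n}e^{u/n}.\qedhere$$
\end{proof}

\subsection{Second Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $b\ge1$ large enough for Lemmas \ref{psh} and \ref{diff}, and introduce the positive measures
$$\mu=3b\,\Lambda f^*\omega+\Lambda[D_f],\qquad\nu=\Lambda f^*\big(\gamma+(3-\epsilon)b\omega\big).$$
Let $r>1$, $h>0$, $R=r+h$ and $k=k(R)$. On $B(R)$ put
$$v=u-G_R\mu\quad\text{off }Y,\qquad v=-\infty\quad\text{on }Y .$$
Since $v\le u$, Lemma \ref{diff} gives
\begin{equation}\label{key}
\square v\ge c\,\epsilon^2e^{v/n}+\nu+\sigma_n\qquad\text{off }Y .
\end{equation}
Moreover, $v$ is continuous with values in $[-\infty,\infty)$. This is clear off $Z$. Near a point of $Z$, the function $G_R\mu+\log|t|^2+3b\varphi$ is harmonic, so
$$v=u_2+n\epsilon u_1+n\epsilon\log|t|^2+(2-n\epsilon)b\varphi+O(1).$$
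This tends to $-\infty$ at $Z$, by Lemma \ref{psh} and \eqref{local}.

\smallskip
\emph{Step 1. The Schwarz lemma.} We have $\sigma_n\ge-nk$ on $B(R)$. By \eqref{key}, Lemma \ref{schwarz} applies to $v/n+\log(c\epsilon^2/n)$ on the ball of radius $h$ about any point of $B(r)$. Hence
$$v\le A:=n\log\big(C\epsilon^{-2}(k+h^{-2})\big)\qquad\text{on }B(r),$$
with $C$ independent of $r$, $h$ and $\epsilon$.

\smallskip
\emph{Step 2. The Riesz inequality.} The function $v-G_r(nk)$ is at most $A$ on $B(r)$. It is subharmonic off $Y$ and tends to $-\infty$ at $Y$, so it is subharmonic on $B(r)$. As $Y$ is a null set, \eqref{key} shows that its $\square$ dominates the non-negative function $\nu+\sigma_n+nk$. Lemma \ref{riesz} yields $G_r(\nu+\sigma_n)\le A-v$. Therefore
\begin{equation}\label{P}
P:=G_r(\nu+\sigma_n)-G_R\mu\le A-u\le A-\log J\qquad\text{on }B(r)\setminus Z .
\end{equation}
If $J(o)\ne0$, then $P(o)\le A+O(1)$, uniformly in $r$, $h$ and $\epsilon$.

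The same holds if $J(o)=0$. Indeed, fix a small smooth ball about $o$ whose closure lies in $B(1)\setminus Z$, and let $\pi_0$ be its harmonic measure at $o$. On this ball $\square P=\mu-\nu-\sigma_n$ is uniformly bounded, so $P(o)=\int P\,d\pi_0+O(1)$. By \eqref{jac}, $\log J$ differs there from a plurisubharmonic function $\not\equiv-\infty$ by a bounded function. Hence $\int\log J\,d\pi_0$ is finite, and we integrate \eqref{P} against $\pi_0$.

Since $G_r\mu(o)=6b\,T_f(r,\omega)+2\overline N_f(r,D)$, the bound for $P(o)$ reads
\begin{multline}\label{two}
2\big(T_f(r,\gamma)+T(r,\sigma_n)-\overline N_f(r,D)\big)\\
\le A+2b\epsilon\,T_f(r,\omega)+\big(G_R\mu(o)-G_r\mu(o)\big)+O(1).
\end{multline}

\emph{Step 3. The choice of $\epsilon$ and $h$.} Set
$$S=S(r)=n+k(r)+G_r\mu(o),\qquad\epsilon=S^{-1},\qquad h=S^{-2}.$$
Then $2b\epsilon\,T_f(r,\omega)\le1$. Outside the exceptional set of Lemma \ref{borel}, we have $G_R\mu(o)-G_r\mu(o)\le1$ and $k(R)\le k(r)+1\le S$. So the right side of \eqref{two} is at most $6n\log S+O(1)$. Finally, $S=O\big(1+T_f(r,\omega)+k(r)\big)$ by Corollary \ref{fmt}, and the theorem follows.
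\end{proof}

\subsection{Deduction of Theorem A}

\begin{proof}[Proof of Theorem A]
For $r>1$ we have $T_f(r,\omega)\ge T_f(1,\omega)>0$, and any constant is less than $\delta\log r$ for large $r$. After a bounded interval is added to the exceptional set, Theorem \ref{main} therefore gives
\begin{equation}\label{last}
T_f(r,\gamma)+T(r,\sigma_n)\le\overline N_f(r,D)+3n\log\big(r^\delta(1+k(r))\,T_f(r,\omega)\big).
\end{equation}
This proves (i), with
$$C(o,r,\delta)=r^\delta\big(1+k(r)\big)\exp T\big(r,|s_M-\sigma_n|\big).$$

For (ii), pass to the universal covering, which does not change $\kappa$. The function $\rho^2=d(o,\cdot)^2$ satisfies $\square\rho^2\ge m$, and $\rho^2\le r^2$ on $B(r)$. Lemma \ref{riesz} gives $T(r,1)\le r^2/2m$. Hence
$$-T(r,\sigma_n)\le\frac{n}{2m}k(r)r^2,\qquad\log\big(1+k(r)\big)\le k(r)r^2 .$$
Since $k(r)=-(2m-1)\kappa(r)$, (ii) follows from \eqref{last}.
\end{proof}

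\begin{remark}\label{rem}
Two examples explain the form of the statements.

(a) Let $M=\mathbb C\times\mathbb P^1$ with the standard product metric, $f(z,w)=z$ and $D=\{\infty\}\subset\mathbb P^1$. Then $T(r,\mathscr R_M)$ grows like $r^2$, while $T_f(r,\omega)=O(\log r)$ and $\overline N_f(r,D)=0$. So $\sigma_n$ cannot in general be replaced by $s_M$ in Theorem \ref{main}. In Theorem A(i), the difference has to be absorbed by $C(o,r,\delta)$.

(b) Let $M=\mathbb P^1\setminus\{0,1,\infty\}$ with its complete hyperbolic metric, let $f$ be the inclusion, and let $D=\{0,1,\infty\}$. For some $c>0$ and all large $r$, the ball $B(r)$ contains the complement of three discs of radius $\exp(-ce^r)$ about the punctures. Thus $T_f(r,\gamma)=T_f(r,\omega)+O(1)$ grows at least like $e^r$, while $\overline N_f(r,D)=0$. So the passage to the universal covering in Theorem A(ii) is necessary. Theorem \ref{main} and Theorem A(i) hold on $M$ itself.
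\end{remark}

\end{document}
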